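\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_{\geqslant0}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Exponential ergodicity of the $\alpha$-root two-factor model]
{A short proof of exponential ergodicity for the affine two-factor model based on the $\alpha$-root process}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Jin, Kremer and R\"udiger that the affine two-factor model based on the $\alpha$-root process, $\alpha\in(1,2)$, is exponentially ergodic in total variation. The proof rests on one Laplace transform and a comparison of two normal distributions. It also yields the optimal rate.
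\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behavior of the solution $(Y,X)=(Y_t,X_t)_{t\geqslant0}$ of
\begin{equation}\label{eq:SDE}
\begin{cases}
\dd Y_t=(a-bY_t)\dd t+\sqrt[\alpha]{Y_{t-}}\,\dd L_t, & Y_0=y\geqslant0,\\
\dd X_t=(m-\theta X_t)\dd t+\sqrt{Y_t}\,\dd B_t, & X_0=x\in\R.
\end{cases}
\end{equation}
The parameters satisfy $a,b,\theta>0$, $m\in\R$ and $\alpha\in(1,2)$. The two noises are independent: $B$ is a standard Brownian motion, and $L$ is the centered, spectrally positive $\alpha$-stable process with L\'evy measure $\nu(\dd z):=(\alpha\Gamma(-\alpha))^{-1}z^{-1-\alpha}\dd z$ on $(0,\infty)$.

The model is due to Barczy \textit{et al.}~\cite{BDLP}. It is affine in the sense of Duffie \textit{et al.}~\cite{DFS}, and its first component, the $\alpha$-root process, is a continuous-state branching process with immigration (CBI process, see \cite{KW}). Barczy \textit{et al.} found the stationary distribution of $(Y,X)$, and proved ergodicity in the case $\alpha=2$, where $L$ is a Brownian motion. For $\alpha\in(1,2)$, exponential ergodicity in total variation was established by Jin, Kremer and R\"udiger \cite[Theorem 6.1]{JKR}. They obtain positive transition densities for $Y$ by Fourier inversion and contour integration, construct a Foster--Lyapunov function, and then verify the hypotheses of the theory of Meyn and Tweedie \cite{MT} for a skeleton chain. They leave open whether the coupling method of Li and Ma \cite{LM}, which applies to $Y$, can be extended to $(Y,X)$.

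Several related results have appeared since. Friesen \textit{et al.}~\cite{FJR} and Bao and Wang \cite{BW} used couplings to prove exponential ergodicity in Wasserstein distances. For the total variation distance, Friesen \textit{et al.}~\cite{FJKR} combined density estimates with a Harris-type theorem, under a H\"ormander-type condition on the diffusion part and a boundary non-attainment condition. Closest to our approach is the work of Chen and Li \cite{CL}, who couple the first components of two $(1+1)$-affine processes and then smooth out the difference of the second components. In the arXiv version of their paper the smoothing comes from state-independent jumps, which are absent from \eqref{eq:SDE}.

In this work we prove the theorem of \cite{JKR} directly, with the explicit rate $\min(b,\theta)$ (see Theorem \ref{thm:main} below). Given the path of $Y$, the variable $X_t$ is normal, with some variance $S_t$. By the branching property, starting $Y$ from $y$ instead of $0$ adds an independent pair $(Z_t,R_t)$ to $(Y_t,S_t)$. Now $Z_t=0$ outside an event of exponentially small probability, and $R_t$ has an exponentially small mean. It therefore remains to compare two nearby normal distributions, and for this a bound on $\E[1/S_t]$ is enough. We need no transition densities, no irreducibility or aperiodicity, and no general ergodic theorem. The invariant measure is constructed along the way, and the only result on the model that we quote is the well-posedness of \eqref{eq:SDE}.

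The individual ingredients have precedents. The conditional normality of $X_t$ is used in \cite{BDLP,JKR} to prove irreducibility. The branching decomposition goes back to \cite{KW} and is used in \cite{JKR,FJR}. Turning the extinction of $Z$ (see Grey \cite{Grey}) into a total variation bound is the idea of Li and Ma \cite{LM}. Negative moments of time integrals of CBI processes were estimated by Chen and Ma \cite[Section 3.1]{CM} through the Laplace transform and a comparison of differential equations, and Lemma \ref{lem:neg} is a variant of their estimate. Our contribution is to apply these tools to the pair $(Y_t,S_t)$, which reduces the theorem to a few lines.

Section 2 fixes the notation and collects some elementary facts. Section 3 computes the Laplace transform of $(Y_t,S_t)$ and draws two estimates from it. Section 4 contains the main theorem and its proof.

\section{Preliminaries}

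Throughout, we put
\[
\delta:=\min(b,\theta),\qquad m_t:=\tfrac{m}{\theta}\left(1-e^{-\theta t}\right),\qquad \Psi(v):=bv+\tfrac{1}{\alpha}v^{\alpha}\quad(v\geqslant0).
\]
Constants denoted by $C,C_1,C_2,C_3$ depend only on $a,b,m,\theta$ and $\alpha$. For a finite signed measure $\rho$ we set $\Vert\rho\Vert_{TV}:=\sup_A|\rho(A)|$, the supremum being over Borel sets. We write $\cN(p,s)$ for the normal distribution with mean $p$ and variance $s\geqslant0$.

We have $L_t=\int_0^t\int_0^\infty z\tilde N(\dd s,\dd z)$, where $\tilde N$ is the compensated jump measure of $L$, and $\nu$ is normalized so that
\begin{equation}\label{eq:stable}
\int_0^\infty\left(e^{-\xi z}-1+\xi z\right)\nu(\dd z)=\tfrac{1}{\alpha}\xi^{\alpha},\quad\xi\geqslant0.
\end{equation}

By \cite[Theorem 6.2 and Corollary 6.3]{FL}, for all $a\geqslant0$ and $y\geqslant0$ the first equation in \eqref{eq:SDE} has a pathwise unique non-negative strong solution $Y^y$. By \cite[Theorem 2.1]{BDLP}, for $a>0$ the system \eqref{eq:SDE} defines a time-homogeneous Markov process on $\Rp\times\R$. We denote its transition kernel by $\bP^t(y,x,\cdot)$. Variation of constants gives
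\begin{align}
e^{bt}Y^y_t&=y+a\int_0^te^{bs}\dd s+\int_0^te^{bs}\sqrt[\alpha]{Y^y_{s-}}\,\dd L_s,\label{eq:Y}\\
X_t&=xe^{-\theta t}+m_t+\int_0^te^{-\theta(t-s)}\sqrt{Y^y_s}\,\dd B_s.\label{eq:X}
\end{align}
Define
\[
S^y_t:=\int_0^te^{-2\theta(t-s)}Y^y_s\,\dd s.
\]
The process $Y^y$ is a functional of $L$ and hence independent of $B$. So \eqref{eq:X} shows that the conditional law of $X_t$ given $Y^y$ is $\cN(xe^{-\theta t}+m_t,S^y_t)$. For a Borel set $A\subset\Rp\times\R$ with sections $A[u]:=\{w:(u,w)\in A\}$, this means that
\begin{equation}\label{eq:mixture}
\bP^t(y,x,A)=\E\left[\cN\big(xe^{-\theta t}+m_t,S^y_t\big)\big(A[Y^y_t]\big)\right].
\end{equation}

The stochastic integral in \eqref{eq:Y} is a local martingale. Since $Y^y\geqslant0$, it is bounded below by a constant on each bounded time interval, so by Fatou's lemma its mean is at most $0$. This gives the first of the bounds
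\begin{equation}\label{eq:means}
\E[Y^y_t]\leqslant ye^{-bt}+\frac{a}{b},\qquad \E[S^y_t]\leqslant\frac{1}{\theta}\left(ye^{-\delta t}+\frac{a}{b}\right),
\end{equation}
and the second follows by integration, because $e^{-2\theta(t-s)}e^{-bs}\leqslant e^{-\theta(t-s)}e^{-\delta t}$ for $0\leqslant s\leqslant t$. Both bounds hold for all $a\geqslant0$.

Finally, we recall a standard inequality for normal distributions.

\begin{lem}\label{lem:normal}
For $p,q\in\R$, $s>0$ and $r\geqslant0$,
\[
\Vert\cN(p+q,s+r)-\cN(p,s)\Vert_{TV}\leqslant\frac{|q|}{\sqrt{s}}+\frac{r}{s}.
\]
\end{lem}

\begin{proof}
For $q\neq0$ the densities of $\cN(p+q,s)$ and $\cN(p,s)$ cross only at $p+q/2$. The distance between these laws is thus $\cN(0,s)([-|q|/2,|q|/2])\leqslant|q|/\sqrt{s}$. Next, the density of $\cN(p+q,s+r)$ is at least $\sqrt{s/(s+r)}$ times that of $\cN(p+q,s)$. The distance between these two laws is therefore at most $1-\sqrt{s/(s+r)}\leqslant r/s$.
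\end{proof}

\section{Laplace transform of $(Y_t,S_t)$}

For $\lambda,\mu\geqslant0$ consider the differential equation
\begin{equation}\label{eq:ode}
v_t'=-\Psi(v_t)+\mu e^{-2\theta t},\qquad v_0=\lambda.
\end{equation}
Its right-hand side is locally Lipschitz in $v\geqslant0$, non-negative at $v=0$, and at most $\mu$. Hence there is a unique non-negative solution $(v_t)_{t\geqslant0}$. The following formula is a version of one in the proof of \cite[Theorem 3.1]{BDLP}. We include the usual martingale proof.

\begin{prop}\label{prop:laplace}
For all $a,y,t,\lambda,\mu\geqslant0$,
\begin{equation}\label{eq:laplace}
\E\left[e^{-\lambda Y^y_t-\mu S^y_t}\right]=\exp\left\{-yv_t-a\int_0^tv_s\,\dd s\right\}.
\end{equation}
\end{prop}

\begin{proof}
Fix $t$. For $s\in[0,t]$ let $\xi_s:=v_{t-s}\sqrt[\alpha]{Y^y_{s-}}$ and
\[
H_s:=v_{t-s}Y^y_s+a\int_0^{t-s}v_r\,\dd r+\mu\int_0^se^{-2\theta(t-r)}Y^y_r\,\dd r\geqslant0.
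\]
By \eqref{eq:SDE} and \eqref{eq:ode} we have $\dd H_s=\frac{1}{\alpha}\xi_s^\alpha\dd s+\xi_s\dd L_s$. In It\^o's formula for $e^{-H_s}$ the $\dd s$-terms cancel by \eqref{eq:stable}, which leaves
\[
\dd e^{-H_s}=e^{-H_{s-}}\int_0^\infty\left(e^{-\xi_sz}-1\right)\tilde N(\dd s,\dd z).
\]
So $e^{-H}$ is a bounded local martingale, and $\E[e^{-H_t}]=e^{-H_0}$. This is \eqref{eq:laplace}.
\end{proof}

From now on $a>0$, and we write $(Z^y_t,R^y_t)$ for the pair $(Y^y_t,S^y_t)$ formed with $a$ replaced by $0$. We realize it independently of $(Y^0_t,S^0_t)$. Since $v$ depends neither on $a$ nor on $y$, the right-hand side of \eqref{eq:laplace} is the product of the Laplace transforms of these two pairs. Consequently,
\begin{equation}\label{eq:branching}
(Y^y_t,S^y_t)\overset{d}{=}(Y^0_t+Z^y_t,\ S^0_t+R^y_t).
\end{equation}
We need one estimate for each of the two pairs.

\subsection{Special case i): $a=0$} The process $Z^y$ dies out quickly.

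\begin{lem}\label{lem:ext}
There is a constant $C_1$ such that $\Prob(Z^y_t>0)\leqslant C_1ye^{-bt}$ for all $y\geqslant0$ and $t\geqslant1$.
\end{lem}

\begin{proof}
Take $\mu=0$ and $\lambda>0$. The substitution $w=v^{1-\alpha}$ turns \eqref{eq:ode} into the linear equation $w'=(\alpha-1)(bw+1/\alpha)$, so that, as in \cite{JKR},
\begin{equation}\label{eq:explicit}
v_t=e^{-bt}\left(\lambda^{1-\alpha}+\frac{1-e^{-b(\alpha-1)t}}{\alpha b}\right)^{-1/(\alpha-1)}.
\end{equation}
For $t\geqslant1$ this is at most $C_1e^{-bt}$, where $C_1:=\big(\alpha b/(1-e^{-b(\alpha-1)})\big)^{1/(\alpha-1)}$. By \eqref{eq:laplace}, $\E[1-e^{-\lambda Z^y_t}]=1-e^{-yv_t}\leqslant C_1ye^{-bt}$. Now let $\lambda\to\infty$.
\end{proof}

\subsection{Special case ii): $y=0$} The variance $S^0_t$ is rarely small.

\begin{lem}\label{lem:neg}
There is a constant $C_2$ such that $\E[1/S^0_t]\leqslant C_2$ for all $t\geqslant1$. In particular, $S^0_t>0$ a.s.
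\end{lem}

\begin{proof}
Take $\lambda=0$ and $\mu\geqslant1$. Let $c:=e^{-2\theta}/(b+2)<1$ and $u_s:=cs\sqrt{\mu}$. For $s\in[0,1]$ each of $u_s'$, $u_s$ and $u_s^\alpha$ is at most $c\mu$, whence
\[
u_s'+\Psi(u_s)\leqslant(b+2)c\mu\leqslant\mu e^{-2\theta s}=v_s'+\Psi(v_s).
\]
As $\Psi$ is increasing, $u-v$ has a negative derivative wherever it is positive. Since $u_0=v_0$, we get $u\leqslant v$ on $[0,1]$. Thus \eqref{eq:laplace} yields $\E[e^{-\mu S^0_t}]\leqslant e^{-ac\sqrt{\mu}/2}$ for $t\geqslant1$ and $\mu\geqslant1$, and
\[
\E\left[1/S^0_t\right]=\int_0^\infty\E\left[e^{-\mu S^0_t}\right]\dd\mu\leqslant1+\int_1^\infty e^{-ac\sqrt{\mu}/2}\,\dd\mu=:C_2<\infty.\qedhere
\]
\end{proof}

\section{Exponential ergodicity of $(Y,X)$}

In \cite{JKR} the dependence on the initial state is measured by $V(y,x):=\beta y+h(x)$. Here $\beta>0$ is a large constant, and $h\geqslant1$ is a smooth function with $h(x)=|x|$ for $|x|\geqslant2$. In the following theorem, any $\beta>0$ is allowed.

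\begin{thm}\label{thm:main}
Let $\alpha\in(1,2)$, $a,b,\theta>0$, $m\in\R$ and $\delta=\min(b,\theta)$. The process $(Y,X)$ given by \eqref{eq:SDE} has a unique invariant probability measure $\pi$, and there is a constant $C<\infty$ such that
\begin{equation}\label{eq:main}
\Vert\bP^t(y,x,\cdot)-\pi\Vert_{TV}\leqslant C(1+y+|x|)e^{-\delta t}
\end{equation}
for all $t\geqslant0$ and $(y,x)\in\Rp\times\R$. In particular,
\begin{equation}\label{eq:mainV}
\Vert\bP^t(y,x,\cdot)-\pi\Vert_{TV}\leqslant C(2+\beta^{-1})\left(V(y,x)+1\right)e^{-\delta t}.
\end{equation}
\end{thm}

\begin{proof}
We proceed in two steps.

\medskip
``\emph{Step 1}'': We compare the initial states $(y,x)$ and $(0,0)$. Fix $t\geqslant1$ and write $Y,S,Z,R$ for $Y^0_t,S^0_t,Z^y_t,R^y_t$. By \eqref{eq:mixture} and \eqref{eq:branching}, for every Borel set $A$,
\begin{align*}
&\bP^t(y,x,A)-\bP^t(0,0,A)\\
&\qquad=\E\Big[\cN\big(m_t+xe^{-\theta t},S+R\big)\big(A[Y+Z]\big)-\cN(m_t,S)\big(A[Y]\big)\Big].
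\end{align*}
The random variable inside the expectation has modulus at most $1$. On $\{Z=0\}$ the two sections of $A$ coincide, so by Lemma \ref{lem:normal} its modulus is then at most $|x|e^{-\theta t}/\sqrt{S}+R/S$. Since $R$ and $S$ are independent, we obtain
\begin{align}
\Vert\bP^t(y,x,\cdot)-\bP^t(0,0,\cdot)\Vert_{TV}
&\leqslant\Prob(Z>0)+|x|e^{-\theta t}\,\E\big[S^{-1/2}\big]+\E[R]\,\E\big[S^{-1}\big]\notag\\
&\leqslant C_1ye^{-bt}+\sqrt{C_2}\,|x|e^{-\theta t}+\theta^{-1}C_2\,ye^{-\delta t}\notag\\
&\leqslant C_3(y+|x|)e^{-\delta t}.\label{eq:key}
\end{align}
The second line uses Lemmas \ref{lem:ext} and \ref{lem:neg}, Jensen's inequality, and \eqref{eq:means} with $a=0$.

\medskip
``\emph{Step 2}'': We construct $\pi$ as the limit of $\pi_t:=\bP^t(0,0,\cdot)$. By \eqref{eq:mixture} and \eqref{eq:means}, for all $s\geqslant0$,
\[
\int(y+|x|)\,\pi_s(\dd y,\dd x)\leqslant\E[Y^0_s]+|m_s|+\sqrt{\E[S^0_s]}\leqslant\frac{a}{b}+\frac{|m|}{\theta}+\sqrt{\frac{a}{b\theta}}=:M.
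\]
The Markov property gives
\begin{equation}\label{eq:CK}
\pi_{s+t}=\int\bP^t(y,x,\cdot)\,\pi_s(\dd y,\dd x),\quad s,t\geqslant0.
\end{equation}
Integrating \eqref{eq:key} against $\pi_s$, we therefore find that
\[
\Vert\pi_{s+t}-\pi_t\Vert_{TV}\leqslant C_3Me^{-\delta t},\quad s\geqslant0,\ t\geqslant1.
\]
The probability measures form a complete space under the total variation distance. So $\pi_t$ converges to a probability measure $\pi$, and $\Vert\pi-\pi_t\Vert_{TV}\leqslant C_3Me^{-\delta t}$ for $t\geqslant1$. Together with \eqref{eq:key}, this proves \eqref{eq:main} for $t\geqslant1$. For $t<1$ it suffices to take $C\geqslant e^{\delta}$. Since $|x|\leqslant h(x)+1$, the bound \eqref{eq:mainV} follows.

Letting $s\to\infty$ in \eqref{eq:CK} shows that $\pi$ is invariant. If $\tilde\pi$ is any invariant probability measure, then \eqref{eq:main} and bounded convergence give $\tilde\pi(A)=\int\bP^t(y,x,A)\,\tilde\pi(\dd y,\dd x)\to\pi(A)$ as $t\to\infty$. Hence $\tilde\pi=\pi$.
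\end{proof}

\begin{rem}
The rate $\delta=\min(b,\theta)$ cannot be improved. To see this, let $\E_{(y,x)}$ refer to the initial state $(y,x)$, and let $v_t$ be given by \eqref{eq:explicit} with $\lambda=1$. By \eqref{eq:mixture} and \eqref{eq:laplace},
\begin{align*}
\E_{(0,1)}[\sin(X_t-m_t)]-\E_{(0,0)}[\sin(X_t-m_t)]&=\sin(e^{-\theta t})\,\E\big[e^{-S^0_t/2}\big],\\
\E_{(0,0)}\big[e^{-Y_t}\big]-\E_{(1,0)}\big[e^{-Y_t}\big]&=(1-e^{-v_t})\,\E\big[e^{-Y^0_t}\big].
\end{align*}
The two expectations on the right are bounded away from $0$, by Jensen's inequality and \eqref{eq:means}, and $e^{bt}v_t$ has a positive limit. So the two differences are of exact order $e^{-\theta t}$ and $e^{-bt}$, respectively. If \eqref{eq:main} held with a rate $\delta'$, both would be $O(e^{-\delta't})$, which forces $\delta'\leqslant\min(b,\theta)$.
\end{rem}

\end{document}
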